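# Wavefront sets of unipotent representations with arbitrary infinitesimal character

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru, Mason-Brown and Okada computed the wavefront sets of unipotent representations of $p$-adic groups with real infinitesimal character. We remove that hypothesis. We prove Okada's conjecture for all inner-to-split groups, and show that their formula holds at every infinitesimal character outside an explicit list of exceptions.

## 1. Introduction

Let $\mathsf k$ be a $p$-adic field with residue field $\mathbb F_q$, and let $G$ be a connected reductive $\mathsf k$-group that is inner to split. As in [CMO], $p$ is large. For an irreducible unipotent representation $X$ of $G(\mathsf k)$, let $\hat X$ be its Aubert–Zelevinsky dual and $u_X\subset\mathfrak g^\vee$ the nilpotent orbit of its Langlands parameter. Write $d,d_S,d_A$ for the dualities of Spaltenstein, Sommers and Achar. Write ${}^K\mathrm{WF}$ and ${}^{\bar{\mathsf k}}\mathrm{WF}$ for the canonical unramified and the geometric wavefront set.

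**Previous results.** The main theorem of [CMO] states that
$$ {}^K\mathrm{WF}(\hat X)=d_A(u_X,1),\qquad {}^{\bar{\mathsf k}}\mathrm{WF}(\hat X)=d(u_X)\tag{1.1}$$
if $X$ has real infinitesimal character. The same holds for supercuspidal $X$ [CMO2]. For $SO_{2n+1}$, Waldspurger computed the geometric wavefront sets of anti-tempered and tempered unipotent representations [W1, W2]; see also [HLLS].

An example in [CMO] shows that (1.1) can fail in $E_7$. Okada's conjecture, stated in the introduction of [CMO], is the first assertion of Theorem A below.

The weaker inequality ${}^{\bar{\mathsf k}}\mathrm{WF}(\hat X)\le d(u_X)$ is conjectured for all representations in [CK, HLLS]. It is known for $G_2$ [CK], and for split $Sp_{2n}$ and $SO_{2n+1}$ [AC].

**Theorem A.** *For every irreducible unipotent representation $X$ of $G(\mathsf k)$, the set ${}^K\mathrm{WF}(\hat X)$ is a singleton and*
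$$d_S({}^K\mathrm{WF}(\hat X))=u_X .$$
*In particular, ${}^{\bar{\mathsf k}}\mathrm{WF}(\hat X)$ is a single orbit, and it is $\le d(u_X)$.*

Call an adjoint group of type $C$ or $D$ *quaternionic* if the character of $Z(G^\vee)$ defining it is nontrivial on $\ker(\mathrm{Spin}\to SO)$. Write $E_6',E_7'$ for the nonsplit inner forms.

**Theorem B.** *Let $G$ be adjoint and simple. Then (1.1) holds for every irreducible unipotent $X$, apart from the following cases.*

1. *If $G$ is quaternionic, ${}^{\bar{\mathsf k}}\mathrm{WF}(\hat X)$ is the largest orbit $\le d(u_X)$ all of whose parts have even multiplicity.*
2. *In exceptional types:*

| $G$ | $u_X$ | $d(u_X)$ | ${}^{\bar{\mathsf k}}\mathrm{WF}(\hat X)$ |
|---|---|---|---|
| $E_7,E_7'$ | $A_3+A_2+A_1$ | $A_4+A_2$ | $d(u_X)$ or $A_4+A_1$ |
| $E_8$ | $D_5+A_2$ | $A_4+A_2$ | $d(u_X)$ or $A_4+2A_1$ |
| $E_7'$ | $A_3+A_2$ | $D_5(a_1)+A_1$ | $D_5(a_1)$ |
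| $E_8$ | $A_3+A_2+A_1$ | $E_8(b_6)$ | $d(u_X)$ or $E_6(a_1)+A_1$ |

In the three rows with two values, we do not determine which parameters give which value.

**Method.** In classical types we split symbols, an idea from [W1, CMO], by a construction that treats all blocks at once. In exceptional types the upper bound comes from formal degrees, after a reduction to discrete series as in [HLLS]. Sharpness comes from a dimension count, which uses the rigid cocenter [CH] and commuting pairs as in [ACR]. The exceptional cases rely on published tables of orbits and families, and we display the resulting lists.

## 2. Types

As in [CMO, §6] and [CMO2, §3], our assertions depend only on the simple factors of the adjoint group. We therefore take $G$ adjoint and simple, and apply results freely to Levi subgroups.

Let $Z=Z(G^\vee)$, and let $\zeta$ be the character of $Z$ defining the inner form. Let $b(u)$ be half the codimension of $u$ in the nilpotent cone. For orbits, Sat and Ind denote saturation and Lusztig–Spaltenstein induction.

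The facets of a fixed alcove correspond to Frobenius-stable proper subsets $J$ of the affine diagram. Let $P_J$ be the parahoric subgroup and $L_J=P_J/U_J$ its reductive quotient. For a unipotent character $\tau$ of $L_J$, let $m_\tau(X)$ be its multiplicity in $\hat X^{U_J}$, extended additively in $X$. We call $\tau$ a *type of $X$* if $m_\tau(X)>0$.

The duality is built into this definition. It commutes with parabolic induction, and with Jacquet restriction up to taking the opposite parabolic. We use the following known facts.

**(F1)** [Ac; Ok; CMO, §2] The Kawanaka wavefront set $\mathrm{WF}(\tau)$ lifts to a class $\xi(\tau)$. This class is determined by the two orbits
$$O(\tau)=\mathrm{Sat}\,\mathrm{WF}(\tau),\qquad u(\tau)=d_S(\xi(\tau)).$$
We have $\xi(\tau)\le_A\xi(\tau')$ exactly when $O(\tau)\le O(\tau')$ and $u(\tau)\ge u(\tau')$.

Always $O(\tau)\le d(u(\tau))$. Equality means $\xi(\tau)=d_A(u(\tau),1)$, and we then call $\tau$ *good*. The set ${}^K\mathrm{WF}(\hat X)$ consists of the maximal $\xi(\tau)$ among the types of $X$. If it is $\{\xi(\tau)\}$, then ${}^{\bar{\mathsf k}}\mathrm{WF}(\hat X)=O(\tau)$.

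**(F2)** [So2; AA; Ok] The Springer representation of $u(\tau)$ is the $j$-induction of the special representation attached to the family of $\tau$. Hence $b(u(\tau))=a(\tau)$, Lusztig's $a$-invariant. For fixed $J$, the map $\mathrm{WF}(\tau)\mapsto u(\tau)$ reverses order.

**(F3)** [L1, Ch. 4; TT, Lemma 10.3 and its Alvis–Curtis dual] Let $J\subset J'$, and let $R\sigma$ be the Harish-Chandra induction of $\sigma$ from $L_J$ to $L_{J'}$. Then $m_\sigma=\sum_\tau\langle R\sigma,\tau\rangle m_\tau$. Every constituent $\tau$ satisfies
$$\mathrm{Sat}\,\mathrm{WF}(\sigma)\le\mathrm{WF}(\tau)\le\mathrm{Ind}\,\mathrm{WF}(\sigma),\qquad \xi(\sigma)\le_A\xi(\tau),$$
and the upper bound on $\mathrm{WF}(\tau)$ is attained.

The part of $R\sigma$ with $a(\tau)=a(\sigma)$ is the *truncated induction* of $\sigma$. It is nonzero. Its constituents have $u(\tau)=u(\sigma)$, and their wavefront set is the smallest special orbit $\ge\mathrm{Sat}\,\mathrm{WF}(\sigma)$.

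**(F4)** [MP, Prop. 6.7] A non-maximal $J$ defines a proper Levi subgroup $M$, and the types of $X$ at $J$ are those of a Jacquet module for $M$. Thus *associate* facets, meaning those with conjugate affine spans, carry the same types.

By Mackey's formula (cf. [ACR, §2]), the types of an induced representation $i_MX_M$ are the constituents of $R_{L_x\cap M}^{L_x}\sigma$. Here $x$ runs over the enlarged building of $M$, and $\sigma$ over the types of $X_M$ at $x$.

**(F5)** [L3; CMO, §§3, 4, 6] Each block has an extended affine Weyl group $\mathcal W=\mathcal X\rtimes\bar W$, with Coxeter subgroup $\mathcal W^a$. A point $t\in\mathcal T=\mathrm{Hom}(\mathcal X,S^1)$ gives an element $s\in G^\vee$, and $\bar W_t$ is the relative Weyl group of a cuspidal datum of $Z_{G^\vee}(s)$. For $E\in\mathrm{Irr}\,\bar W_t$, put
$$V(t,E)=\mathrm{Ind}_{\mathcal X\rtimes\bar W_t}^{\mathcal W}(t\otimes E).$$
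Let $u(t,E)$ be the saturation of the generalized Springer support of $E$. We normalize so that the trivial representation has the largest support.

Specializing the Hecke module of $\hat X$ at $q=1$ gives a module $V_X$ that is a sum of modules $V(t,E)$. This is compatible with parabolic induction and restriction. Up to conjugation, the types of $X$ and their multiplicities are obtained by restricting $V_X$ to the finite parabolic subgroups of $\mathcal W^a$. Every summand has $u(t,E)\ge u_X$, and some summand has equality.

If $E$ occurs in the induction of $E'$ from a Levi subgroup of $Z_{G^\vee}(s)$, its support lies between the saturation and the induction of the support of $E'$. The saturation is attained [L2, Thm. 8.3; L4, Cor. 1.18].

**(F6)** [Sol, Thm. 1; CMO, §4] Let $F_u$ be a maximal compact subgroup of the centralizer of an $\mathfrak{sl}_2$-triple for $u$. The irreducible tempered representations are the $X(s,u,\rho)$ with $s\in F_u$ and $\rho\in\mathrm{Irr}\,\pi_0Z_{F_u}(s)$, where $Z$ acts on $\rho$ by $\zeta$. Unitary induction saturates $u$ and induces $\rho$. Twisting by weakly unramified characters replaces $s$ by $zs$, with $z\in Z$.

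The standard module of $X$ has the same multiplicities $m_\tau$ as a sum of tempered representations with orbit $u_X$. Its constituents other than $X$ have strictly larger orbits.

**Lemma 1.**

(a) *If $\tau$ arises from $\sigma$ by induction as in (F4), then $O(\tau)\le\mathrm{Ind}\,O_M(\sigma)$ and $u(\tau)\ge\mathrm{Sat}\,u_M(\sigma)$.*

(b) *If $X_M$ is a constituent of a Jacquet module of $X$, then $u_X\le\mathrm{Ind}\,u_{X_M}$.*

*Proof.* (a) The first inequality follows from (F3).

For the second, let $E$ be the special representation of $W_x\cap W_M$ attached to $\sigma$. It occurs in the Springer representation $E_M$ of $u_M(\sigma)$. So $\mathrm{Ind}^{W_x}E$ occurs in the restriction of $\mathrm{Ind}_{W_M}^WE_M$, whose constituents have support $\ge\mathrm{Sat}\,u_M(\sigma)$.

By (1.1) for the split form, each constituent of $\mathrm{Ind}^{W_x}E$ labels a character $\tau'$ with $u(\tau')\ge\mathrm{Sat}\,u_M(\sigma)$. By (F3), one of these has $\mathrm{WF}(\tau')=\mathrm{Ind}\,\mathrm{WF}(\sigma)\ge\mathrm{WF}(\tau)$. Then $u(\tau)\ge u(\tau')$ by (F2).

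(b) Some summand $V(t',E')$ of $V_{X_M}$ has orbit $u_{X_M}$. It occurs in the restriction of a summand $V(t,E)$ of $V_X$. By Mackey's formula we may assume $t=t'$ and that $E'$ occurs in $E$. Then (F5) gives $u_X\le u(t,E)\le\mathrm{Ind}\,u_{X_M}$. ∎

Call a type of $X$ *top* if $u(\tau)=u_X$. By (F1), it suffices to prove two statements.

- **(U)** Every type $\tau$ of $X$ has $u(\tau)\ge u_X$.
- **(M)** Some top type $\tau$ has $O(\tau)\ge O(\tau')$ for all types $\tau'$ of $X$, and $O(\tau)$ is as in Theorem B.

Given (U), any good top type gives the required maximum. Also, (U) and (F6) show that $X$ has the same top types as its standard module. The values allowed by Theorem B for a fixed $u_X$ are totally ordered. Hence (M) for tempered representations implies (M) in general.

## 3. Classical groups

Suppose first that $G$ has type $A$, or that $u$ is very even. Then $F_u=ZF_u^\circ$, and $F_u^\circ$ has simply connected derived group. After twisting, $s$ lies in a maximal torus of $F_u^\circ$, and $\pi_0Z_{F_u}(s)=Z/(Z\cap F_u^\circ)$ for every such $s$.

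By (F6), the $X(s,u,\rho)$ are then fully induced from unramified twists of one representation. They have the same types as $X(1,u,\rho)$, to which (1.1) applies.

We may therefore assume that $G$ has type $B$, $C$ or $D$ and that $u_X$ is not very even. Then $d(u_X)$ is not very even either, and comparisons with these two orbits are comparisons of partitions.

Put $\kappa=2$ if $G$ is quaternionic and $\kappa=1$ otherwise. Write $p_k(\lambda)=\lambda_1+\dots+\lambda_k$, and $[P]\in\{0,1\}$ for the truth value of $P$.

### 3.1. The blocks in coordinates

By (F3), it suffices to consider the standard reductive quotients with two factors $L'\times L''$, since these include all maximal ones. For $\kappa=1$, both factors are orthogonal or both are symplectic. For $\kappa=2$, $L'$ is orthogonal or symplectic over $\mathbb F_{q^2}$, and $L''$ is unitary.

A block fixes the defects $h',h''$ of the cuspidal data in the two factors. For a unitary factor with 2-core $(r,r-1,\dots,1)$ we set $h''=r+\frac12$.

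Let $\mathcal D=\langle r',r''\rangle\wr S_n$ be the Coxeter group $\tilde C_n$, where $\langle r',r''\rangle$ is infinite dihedral. The Hecke parameters are $q^{\kappa h'},q^\kappa,\dots,q^\kappa,q^{\kappa h''}$. An end generator with exponent zero is only a diagram automorphism, so $\mathcal W^a\subset\mathcal D$ has index 1, 2 or 4.

Put $h_\pm=(h'\pm h'')/2$. Lusztig's tables [L3, §7] match the block with the two cuspidal data whose partitions are $\kappa(2|h_\pm|-1,\,2|h_\pm|-3,\dots)$.

Move the eigenvalues of $s$ other than $\pm1$ continuously to $1$. This replaces $V(t,E)$ by $V(t_0,\mathrm{Ind}\,E)$ without changing restrictions to finite subgroups. By (F5), all new summands have orbit $\ge u(t,E)$, and one has equality. So we may assume that $s$ has eigenvalues $\pm1$.

Then $E$ is given by two bipartitions
$$B^+=(\gamma_{++},\gamma_{--}),\qquad B^-=(\gamma_{+-},\gamma_{-+}),$$
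with Springer supports $\lambda^+,\lambda^-$, and $u(t,E)=\lambda=\lambda^+\cup\lambda^-$. If $h_-<0$, Lusztig's label is the flip of $B^-$.

The translations $r'r''$ act through $t$. Consequently $V(t,E)|_{\mathcal W^a}$ has the same constituents as the $\mathcal D$-module that attaches $\gamma_{\epsilon'\epsilon''}$ to the character $(r',r'')\mapsto(\epsilon',\epsilon'')$. This holds up to diagram automorphisms, which do not change the partitions $O(\tau)$ and $u(\tau)$.

Mackey's formula gives the following description of its types $\tau=(B',B'')$.

**(R)** Restrict each $\gamma_{\epsilon'\epsilon''}$ to a Young subgroup and choose a constituent $\gamma'_{\epsilon'\epsilon''}\otimes\gamma''_{\epsilon'\epsilon''}$. The partition of sign $\epsilon'$ in $B'$ occurs in the Littlewood–Richardson product $\gamma'_{\epsilon'+}\cdot\gamma'_{\epsilon'-}$. The partition of sign $\epsilon''$ in $B''$ occurs in $\gamma''_{+\epsilon''}\cdot\gamma''_{-\epsilon''}$.

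Recall that every constituent of $\mu\cdot\nu$ lies between $\mu\cup\nu$ and $\mu+\nu$, and that both extremes occur.

### 3.2. Symbols

For $B=(\alpha,\beta)$ and $c\in\{1,\frac12\}$, define a symbol with two rows, of signs $+$ and $-$:
$$(\alpha_i+c(1+h-2i))_{i\ge1},\qquad(\beta_i+c(1-h-2i))_{i\ge1}.$$
List all its entries as $y_1\ge y_2\ge\cdots$, and call the numbers $y_k-y_{k+1}$ its *gaps*. Put
$$F^c_h(B;k)=ck^2+2\sum_{i\le k}y_i=\max_{i+j=k}\big\{2p_i(\alpha)+2p_j(\beta)+c\,(h^2-(h-i+j)^2)\big\}.\tag{3.1}$$

Call a part *bad* if it is even and $G^\vee$ is orthogonal, or odd and $G^\vee$ is symplectic. Pad $\lambda$ with zeros, and replace successive pairs $(e,e)$ of bad parts by $(e-1,e+1)$. Call the result $(x_k)$, and put $T_\lambda(k)=x_1+\dots+x_k$. Then $T_\lambda(k)\le p_k(\lambda)$, with equality if $k=0$ or $\lambda_k>\lambda_{k+1}$.

In this notation, the generalized Springer correspondence ([L2]; [CMO, §5], which includes the spin case) reads
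$$\kappa F^1_{h_\pm}(B^\pm;k)=T_{\lambda^\pm}(k).\tag{3.2}$$
For $\kappa=2$, the odd parts of each of $\lambda^+,\lambda^-$ are distinct.

For $\tau=(B',B'')$, put $f'=F^{1/2}_{h'}(B';\cdot)$ and $f''=F^{1/2}_{h''}(B'';\cdot)$. Let $\delta'_k,\delta''_k$ be the gaps of these two symbols. Then
$$T_{u(\tau)}=\kappa(f'+f'').\tag{3.3}$$
Indeed, the special symbol of a family has the same entries, placed in alternating rows, and $j$-induction adds special symbols termwise [L5, §§4–6]. A unitary character labelled by $\nu$ has $f''(k)=p_k(\nu)$, and it contributes $\nu_k$ to the $k$th entry of the sum.

In type $C$, put $\varepsilon=-1$ and call odd $k$ *critical*. In types $B$ and $D$, put $\varepsilon=1$ and call even $k>0$ critical. For one orthogonal or symplectic factor, the wavefront formulas in [CMO, §5] read
$$p_k(\mathrm{WF}^t)=f(k)+\tfrac\varepsilon2[k\text{ odd}]+[k\text{ critical and }\delta_k=0].$$
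For a unitary factor, $\mathrm{WF}^t=\nu$ and no gap vanishes. Transposes add under saturation. With $z_k=\kappa([\delta'_k=0]+[\delta''_k=0])$, this gives
$$p_k(O(\tau)^t)=T_{u(\tau)}(k)+\varepsilon[k\text{ odd}]+[k\text{ critical}]\,z_k.\tag{3.4}$$

Finally, put $\Delta_k=1+(x_k-x_{k+1})/2\kappa$. If $u(\tau)=\lambda$, then (3.3) gives $\delta_k'+\delta_k''=\Delta_k$.

**Proposition 2.** *Every type of $V(t,E)$ has $u(\tau)\ge\lambda$ as partitions. There is a type with $u(\tau)=\lambda$ and*
$$z_k=\max(0,2-\Delta_k)\quad(\kappa=1),\qquad z_k=2[\Delta_k\le1]\quad(\kappa=2).$$

*Proof.* Suppose we select the first $n_{\epsilon'\epsilon''}$ parts of each $\gamma_{\epsilon'\epsilon''}$. Put
$$e_+=h_+-n_{++}+n_{--},\quad e_-=h_--n_{+-}+n_{-+},\quad e'=e_++e_-,\quad e''=e_+-e_-.$$
The parallelogram law gives
$$(h_+^2-e_+^2)+(h_-^2-e_-^2)=\tfrac12(h'^2-e'^2)+\tfrac12(h''^2-e''^2).\tag{3.5}$$

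*The inequality.* Choose a selection attaining the maxima in (3.1) for $(B^+,k_+)$ and $(B^-,k_-)$. Use the same numbers of parts for $\gamma'$ and $\gamma''$ in (R). The Littlewood–Richardson bounds and (3.5) yield
$$F^1_{h_+}(B^+;k_+)+F^1_{h_-}(B^-;k_-)\le(f'+f'')(k_++k_-).$$
Suppose $\lambda_k>\lambda_{k+1}$, and let $k_\pm$ count the parts of $\lambda^\pm$ that are $\ge\lambda_k$. Then (3.2) and (3.3) give $p_k(\lambda)\le p_k(u(\tau))$. Between such indices the left side is linear and the right side is concave. So the inequality holds for all $k$.

*Ordering the parts.* The symbol of $B^\pm$ orders the parts of $B^\pm$, including zeros. By (3.2), they correspond to the successive parts of $\lambda^\pm$.

At the last nonzero part of $\lambda^\pm$, the expression in (3.1) attains its maximum over all $i,j$. By then, every nonzero part of $B^\pm$ has been used, and $|e_\pm|$ is minimal in $h_\pm+\mathbb Z$.

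Stop the list for $B^-$ at that point. Merge it with the infinite list for $B^+$, in decreasing order of the parts of $\lambda$. Among equal parts, put those of $\lambda^+$ first. The $k$th term is a part $w_k$ of some $\gamma_{\epsilon'_k\epsilon''_k}$. We write $e'_k,e''_k$ for the values of $e',e''$ after $k$ terms.

If $k$ is the $i$th index with sign $\epsilon'_k$, put
$$o'_k=\tfrac12(1+\epsilon'_kh')-i=\tfrac12(1-k+\epsilon'_ke'_k).$$
This is an entry of the symbol of the empty bipartition. Define $o''_k$ likewise. By (3.2) and (3.5),
$$T_\lambda(k)=\kappa\Big(k^2+2\sum_{i\le k}(w_i+o'_i+o''_i)\Big).\tag{3.6}$$
Thus the sequence $w+o'+o''$ has gaps $\Delta_k$.

Let $\ell$ be the number of nonzero parts of $\lambda$. For $k>\ell$ we have $w_k=0$, and we order ties so that the signs alternate. The gaps of $o'$ and $o''$ are then $1+\epsilon'_ke'_k$ and $1+\epsilon''_ke''_k$. As pairs, they alternate between:

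- $(0,1)$ and $(1,0)$, if $G^\vee$ is symplectic;
- $(0,0)$ and $(1,1)$, if $G^\vee$ is orthogonal and $\kappa=1$;
- $(0,\frac12)$ and $(1,\frac12)$, if $\kappa=2$.

*Splitting the gaps.* We construct $\Delta_k=\delta'_k+\delta''_k$ so that $\delta'$, and likewise $\delta''$, satisfies:

1. $\delta'_k\ge0$ and $\delta'_k\equiv o'_k-o'_{k+1}\pmod{\mathbb Z}$, with equality for $k>\ell$;
2. if $\delta'_k=0$, then $\epsilon'_k\ne\epsilon'_{k+1}$ and $\delta'_{k+1}\neq0$.

The difference $x_k-x_{k+1}$ is $-2$ inside a bad pair. It is $0$ between equal parts that are not bad, and at least $2$ otherwise. In particular it is at least $2$ on both sides of a bad pair.

If terms $k,k+1$ come from the same symbol and $\Delta_k<2$, they lie in different rows, so both signs change. If they come from different symbols, exactly one sign changes.

Let $\kappa=1$. For $\Delta_k=0$ take $(0,0)$, and for $\Delta_k\ge2$ take $(1,\Delta_k-1)$. Along each maximal run with $\Delta_k=1$, alternate $(0,1)$ and $(1,0)$. A finite run passes from $B^+$ to $B^-$ at most once. Choose the phase so that, at that place, the zero belongs to the sign that changes. In the infinite run of the symplectic case, use the phase of the gaps of $o',o''$.

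Let $\kappa=2$. Take $\delta'_k=0$ if $\Delta_k\le1$, and $\delta'_k=1$ otherwise. Then $\delta''_k>0$. The congruences hold because $w$ and $o'$ have integer gaps. If $\Delta_k=\frac12$, both signs change. If $\Delta_k=1$, the two terms come from different symbols. Since $\Delta_k$ is an integer and $h''$ is not, $\epsilon''$ is unchanged, so $\epsilon'$ changes. No two consecutive $\Delta_k$ are $\le1$, because odd parts of $\lambda$ have multiplicity at most two.

Conditions 1 and 2 therefore hold in both cases, with the stated values of $z_k$.

*The type.* Let $y'$ be the sequence with gaps $\delta'$ that equals $o'$ for $k>\ell$, and put $w'=y'-o'$. By conditions 1 and 2, the $w'_k$ are integers, weakly decreasing along each sign $\epsilon'$, and eventually zero. They form a bipartition $B'$ whose symbol has entries $y'$. Define $w''$ and $B''$ likewise.

Comparing gaps gives $w=w'+w''$. Thus each $\gamma_{\epsilon'\epsilon''}$ is a sum $\gamma'_{\epsilon'\epsilon''}+\gamma''_{\epsilon'\epsilon''}$, and $B',B''$ are the corresponding unions. By (R), $\tau=(B',B'')$ is a type. By (3.3) and (3.6), $u(\tau)=\lambda$. ∎

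### 3.3. Conclusion in classical types

Proposition 2 and (F5) prove (U). Take a summand of $V_X$ with $\lambda=u_X$, and let $\tau$ be the type just constructed.

Let $\kappa=1$. Every character with $u=\lambda$, for this form or the split form, has $z_k\ge\max(0,2-\Delta_k)$. By (3.4), $O(\tau)$ dominates all their orbits. By (1.1) for the split form, one of those orbits is $d(\lambda)$. So $\tau$ is good. This proves (M), and also gives
$$p_k(d(\lambda)^t)=T_\lambda(k)+\varepsilon[k\text{ odd}]+[k\text{ critical}]\max\big(0,\,1-\tfrac12(x_k-x_{k+1})\big).$$

Let $\kappa=2$. For every type $\tau'$, all multiplicities in $O(\tau')$ are even. Equivalently, all $p_k(O(\tau')^t)$ are even. Comparing the last formula with (3.4) gives
$$0\le p_k(O(\tau)^t)-p_k(d(\lambda)^t)\le1.$$
So $O(\tau)$ is the largest partition $\le d(\lambda)$ with even multiplicities. By (U), it dominates the partitions of all types.

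In type $D$ we must also check that $O(\tau)$ is not very even. Let $\lambda_k$ be the first odd part of $\lambda$, so that $k$ is odd. By (3.4), with $z_0=0$, the multiplicity of $k$ in $O(\tau)$ is
$$x_k-x_{k+1}+2-z_{k-1}-z_{k+1}.$$
Here $z_{k-1}=0$. Either $x_k-x_{k+1}\ge2$, or $x_k=x_{k+1}$ and $z_{k+1}=0$. So $O(\tau)$ has the odd part $k$, and (M) follows.

## 4. Exceptional groups: the upper bound

We use the orbit data and closure diagrams of [Ca, Ch. 13], and the tables of pseudo-Levi subgroups and of $d_S$ in [So1, So2]. The notation $a^m$ means the value $a$ with multiplicity $m$.

### 4.1. Primitive types

Call $\tau$ *primitive* if it occurs in no truncated induction from a proper subset. By (F3), every type descends to a primitive type with the same $u(\tau)$.

Let $C(L)$ be the span of the unipotent characters of $L$ modulo proper truncated inductions. It is graded by families, and a primitive character has nonzero image in it. Table 1 lists, by wavefront set, all families that can contribute. An entry $a^m$ means that the family has invariant $a$ and contributes dimension at most $m$.

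**Table 1.**

| $L$ | Families |
|---|---|
| $A_n$ | $[n+1]$: $n(n+1)/2$ |
| ${}^2A_3$ | [4]: 6; [3,1]: 3 |
| ${}^2A_7$ | [8]: 28; [7,1]: 21; [6,2]: 16; [5,3]: 13; [5,2,1]: 11; [4,3,1]: 9 |
| $B_2$ | [5]: 4; [3,1,1]: $1^2$ |
| $C_3$ | [6]: 9; [4,2]: $4^3$ |
| $B_4$ | [9]: 16; [7,1,1]: $9^3$; [5,3,1]: $6^3$ |
| $D_4,{}^2D_4$ | [7,1]: 12; [5,3]: 7; [3,3,1,1]: $3^2$ for $D_4$, $3$ for ${}^2D_4$ |
| $D_5$ | [9,1]: 20; [7,3]: 13; [5,3,1,1]: $7^2$ |
| $D_6$ | [11,1]: 30; [9,3]: 21; [7,5]: 16; [7,3,1,1]: $13^2$; [5,5,1,1]: $10^3$ |
| $D_8$ | [15,1]: 56; [13,3]: 43; [11,5]: 34; [11,3,1,1]: $31^2$; [9,7]: 29; [9,5,1,1]: $24^3$; [7,7,1,1]: $21^3$; [7,5,3,1]: $18^3$; [5,5,3,3]: $13^2$ |
| $E_6$ | $E_6$: 36; $E_6(a_1)$: 25; $E_6(a_3)$: $15^3$; $D_4(a_1)$: $7^3$ |
| $E_7$ | $E_7$: 63; $E_7(a_1)$: 46; $E_7(a_2)$: 37; $E_7(a_3)$: $30^3$; $E_6(a_1)$: $25^3$; $E_7(a_4)$: 22; $E_7(a_5)$: $16^6$; $A_4+A_1$: $11^3$ |

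The table follows from the rules for truncated induction in [L1, Ch. 4] and [GP, Ch. 6], as we now explain.

In a split group, a one-element family with non-distinguished wavefront set is induced from the Bala–Carter Levi subgroup. It contributes nothing.

For symbols, truncated induction adds 1 to the $k$ largest entries, summing over both choices in case of a tie. So $C(L)$ is spanned by symbols with all gaps $\le1$. Exchanging two unrepeated entries that differ by 1 and lie in different rows changes the class by a sign. Enumerating gives the classical rows. For unitary groups, what remains are the wavefront sets with distinct parts.

In $E_6$ and $E_7$, each unlisted family with more than one element is obtained bijectively by truncated induction. The listed families with more than one element receive the following independent induced vectors.

- In $E_6$: the family $E_6(a_3)$, of size 4, receives one from $A_5$. The family $D_4(a_1)$, of size 8, receives four from $D_5$ and one from $2A_2+A_1$.
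- In $E_7$: the families $E_7(a_3)$, $E_6(a_1)$ and $A_4+A_1$, of size 4, receive one each, from $D_6$, $E_6$ and $A_4+A_1$ respectively. The family $E_7(a_5)$, of size 8, receives two, from $D_6$ and $A_5+A_1$.

Let $J_0$ be the special vertex. Its group is the split group of type $G$, or ${}^3D_4$ for $E_6'$, or ${}^2E_6$ for $E_7'$.

Table 2 lists the association classes of $J$ that contain no subset of $J_0$. For split $G$, these are the pseudo-Levi subsystems that are not Levi. For $E_6'$ and $E_7'$, they are read from the relative diagrams $\tilde G_2$ and $\tilde F_4$.

The multiset $N$ collects their contributions from Table 1. For products, $C(L)$ is a tensor product. A factor over $\mathbb F_{q^r}$ has its $a$-values multiplied by $r$.

**Table 2.**

| $G$ | Classes of $J$ | $N$ |
|---|---|---|
| $G_2$ | $A_2,\ A_1\tilde A_1$ | $3,2$ |
| $F_4$ | $B_4,\ C_3A_1,\ A_3\tilde A_1,\ A_2\tilde A_2,\ B_2A_1,\ A_3,\ A_1^2\tilde A_1,\ A_1^2$ | $16,10,9^3,7,6^5,5^4,3,2^3$ |
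| $E_6$ | $A_5A_1,\ A_2^3,\ A_3A_1^2,\ A_1^4$ | $16,9,8,4$ |
| $E_7$ | those of $E_6$, and $D_6A_1$, $A_7$, $A_5A_2$, $A_3^2A_1$, $D_4A_1^2$, $A_3^2$, $A_3A_1^3$, $A_1^5$ | $31,28,22,18,17,16,14^3$, $13,12,11^3,9^3,8,5^3,4$ |
| $E_8$ | those of $E_7$, and $E_7A_1$, $D_8$, $E_6A_2$, $D_5A_3$, $A_8$, $A_7A_1$, $A_4^2$, $A_5A_2A_1$, $D_5A_1^2$, $D_4A_3$, $A_5A_1^2$, $A_3A_2A_1^2$, $A_2^3A_1$, $A_2A_1^4$ | $64,56,47,43,39,38,36,34$, $31^6,29^2,28^2,26^4,24^3,23,22^2$, $21^3,20,19^2,18^8,17^8,16,15,14^3$, $13^6,12^4,11^4,10^4,9^7,8,7,5^3,4$ |
| $E_6'$ | $A_2(q^3),\ A_1(q^3)A_1$ | $9,4$ |
| $E_7'$ | ${}^2A_7$, ${}^2D_4A_1(q^2)$, $A_3(q^2)A_1$, $A_2(q^2)A_2$, ${}^2A_3A_1(q^2)$, $A_3(q^2)$, $A_1(q^2)^2A_1$, $A_1(q^2)^2$ | $28,21,16,14,13^2$, $12,11,9^3,8,5^3,4$ |

### 4.2. Proof of (U)

**Lemma 3.** *If $X$ is square-integrable and $\tau$ is a type of $X$, then $a(\tau)\le b(u_X)$.*

*Proof.* Fix $(s,u,\rho)$ and let $q\to\infty$. By (F5), the types do not change. By [Re; Op; FOS], the formal degree $\deg X$ equals $|\gamma(0,\mathrm{Ad}\circ\varphi_X)|$ times a positive constant independent of $q$.

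Write $\mathfrak g^\vee=\bigoplus_j V_j\otimes\mathrm{Sym}^j$ under $F_u\times SL_2$. Then
$$|\gamma|=q^{\frac12\dim u}\prod_j\frac{|\det(1-q^{-j/2}s\mid V_j)|}{|\det(1-q^{-1-j/2}s\mid V_j)|}\asymp q^{\frac12\dim u},$$
because discreteness gives $V_0^s=0$.

Give an Iwahori subgroup volume 1. The Steinberg representation then has degree $\asymp1$, so $\deg X\asymp q^{-b(u)}$.

Let $N_J$ be the number of positive roots of $L_J$, so that $\mathrm{vol}(P_J)\asymp q^{N_J}$. The space $X^{U_J}$ contains the Alvis–Curtis dual $\tau^*$, whose dimension is $\asymp q^{N_J-a(\tau)}$. The Plancherel formula for the idempotent of $\tau^*$ gives
$$\deg X\le\dim\tau^*/\mathrm{vol}(P_J)\asymp q^{-a(\tau)}.\qquad∎$$

We prove (U) by induction on the rank.

If $X$ is not square-integrable, it is a subquotient of $i_MX_M$ with $M$ proper and $u_X=\mathrm{Sat}\,u_{X_M}$. Then Lemma 1(a) applies.

If $\tau$ is a type at a non-maximal $J$, then by (F4) it is a type of a Jacquet constituent $X_M$. Transitivity of $j$-induction and Lemma 1(b) give
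$$u(\tau)=\mathrm{Ind}\,u_M(\tau)\ge\mathrm{Ind}\,u_{X_M}\ge u_X.$$

So assume that $X$ is square-integrable and that $\tau$ is primitive at a vertex. Then $u_X$ is distinguished in a semisimple pseudo-Levi subalgebra. It is therefore distinguished, or one of:

- $D_4(a_1)$ in $E_6$;
- $E_6(a_1)$ or $A_4+A_1$ in $E_7$;
- $D_7(a_1)$, $E_6(a_1)+A_1$, $D_7(a_2)$ or $D_5+A_2$ in $E_8$.

Put $v=u(\tau)$. Lemma 3 gives $\dim v\ge\dim u_X$. If $v\not\ge u_X$, the closure diagrams leave only these possibilities:

- type $E_7$, with $v=E_6,D_6,D_5$, where $b(v)=3,4,7$;
- type $E_8$, with $v$ one of $E_7$, $E_7(a_1)$, $D_7$, $E_7(a_2)$, $E_6+A_1$, $E_7(a_3)$, $A_7$, $E_6$, $D_6$, $E_6(a_1)$, $D_5+A_1$, where $b(v)\le16$.

At $J_0$, the orbit $O(\tau)$ is special and $v=d(O(\tau))$. For the nonsplit forms, this uses that special orbits of $D_4$ and $E_6$ saturate to special orbits of $E_6$ and $E_7$.

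In type $E_7$ this forces $O(\tau)=(3A_1)''$ or $(A_3+A_1)''$. Neither orbit meets $E_6$, and neither appears in the $E_7$ row of Table 1.

In type $E_8$ it forces $O(\tau)=A_3$, $D_4$, $A_4$ or $D_5(a_1)$. The first two are one-element families with non-distinguished wavefront set. The last two are obtained bijectively from $D_6$. So $\tau$ is not primitive.

At the vertices of Table 2 in type $E_7$, the values $a=3,4,7$ do not occur. In type $E_8$, the only families at those vertices with $a\le16$ have wavefront sets
$$A_4+2A_1,\quad D_4(a_1)+A_2,\quad A_4+A_2,\quad D_4(a_1)+A_3.$$
Their orbits $v$ are $D_7(a_2)$, $E_8(b_6)$, $D_5+A_2$ and $D_5+A_2$. None is in the list, which proves (U).

## 5. Exceptional groups: existence of a top type

Consider linear forms $\ell$ on the span of the irreducible tempered unipotent representations. Call $\ell$ *locally constant* if it satisfies two conditions:

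- it is invariant under weakly unramified twists;
- for tempered $X_M$, the value $\ell(i_M(X_M\otimes\chi))$ is independent of the unitary unramified character $\chi$.

By (F6), the space of such forms is a direct sum $\bigoplus_u\mathcal L_u$, where $\mathcal L_u$ consists of the forms supported on the orbit $u$. It contains $\mathcal M=\mathrm{span}\{m_\tau\}$.

Let $\ell_u$ be the $u$-component of $\sum_\tau m_\tau$. It is positive on every tempered $X$ with $u_X=u$.

The next lemma is a form of the rigid trace Paley–Wiener theorem [CH].

**Lemma 4.** $\mathcal M=\bigoplus_u\mathcal L_u$.

*Proof.* On each block, $X\mapsto V_X$ identifies the span of the tempered representations with the span of the $V(t,E)$, by unitriangularity. For $w\in\bar W$ and $t\in\mathcal T^w$, put
$$g_\ell(w,t)=\sum_E\overline{\mathrm{tr}(w,E)}\;\ell(V(t,E)).$$
This conjugation-invariant function determines $\ell$ on the block.

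The virtual module in the sum is induced from the parabolic subgroup in which $w$ is elliptic. Unramified twists of that Levi subgroup move $t$ through its component of $\mathcal T^w$. So if $\ell$ is locally constant, so is $g_\ell(w,\cdot)$. It is then a combination of characters $t\mapsto t(x)$ with $x$ torsion in $\mathcal X/(1-w)\mathcal X$, that is, with $xw$ of finite order.

The form "trace of $xw$" corresponds to the function
$$(w',t)\mapsto\sum_{y\in\bar W,\ ywy^{-1}=w'}t(yx).$$
Hence, on each block, $\ell$ is a combination of traces of elements of finite order.

Now average over weakly unramified twists. This kills the traces of elements outside $\mathcal W^a$, and sums over the blocks with the same parahoric cuspidal datum. Elements of finite order in $\mathcal W^a$ are conjugate into finite parabolic subgroups. By (F5), $\ell\in\mathcal M$. ∎

### 5.1. Lower bounds for $\dim\mathcal L_u$

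Let $\phi$ be a locally constant, conjugation-invariant function on commuting pairs in $F_u$. Suppose that $\phi(zs,z'g)=\zeta(z')\phi(s,g)$ for $z,z'\in Z$. By (F6) and Frobenius reciprocity, the form
$$X(s,u,\rho)\mapsto\langle\phi(s,\cdot),\rho\rangle$$
lies in $\mathcal L_u$, and it determines $\phi$.

We deduce lower bounds $c(u)\le\dim\mathcal L_u$, using the structure of $F_u$ given in [Al; LT]. Let $A(u)$ be the component group in the adjoint group. Put $\mu(A)=1,4,8,21,39$ for $A=1,S_2,S_3,S_4,S_5$. This is the number of conjugacy classes of commuting pairs in $A$.

**(i)** If $\zeta$ is trivial on $Z\cap F_u^\circ$, we get $\mu(A(u))$ functions by pullback. For $\zeta\neq1$ this uses $\pi_0F_u=A(u)\times Z$. All commuting pairs lift to $F_u$, since either they generate a cyclic group or $F_u$ is finite.

**(ii)** Under the same hypothesis, we get one more function if $F_u^\circ$ is semisimple and not simply connected. It detects the commuting pairs in $F_u^\circ$ whose lifts to the universal cover do not commute. Such pairs exist, because every element of a compact connected semisimple group is a commutator. This applies to:

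- $A_1+\tilde A_1$ and $B_3$ in $F_4$;
- $A_2+2A_1$, $A_3+A_2+A_1$ and $D_5(a_1)+A_1$ in $E_7$ and $E_8$, and the last two in $E_7'$;
- $A_4+A_2$, $A_6$ and $D_4(a_1)+A_2$ in $E_8$.

**(iii)** We get three more functions for $A_4+A_1$ in split $E_7$, and for these orbits in $E_8$:
$$A_3+A_2,\ \ A_4+A_1,\ \ A_4+2A_1,\ \ D_5+A_2,\ \ D_7(a_2),\ \ E_6(a_1)+A_1,\ \ D_7(a_1).$$
In each case $\pi_0F_u=S_2$ inverts the nontrivial central torus of $F_u^\circ$. A primitive character $\chi$ of $F_u^\circ$ that is trivial on $Z$ gives a quotient $U(1).2$ of $F_u$. The commuting pairs in this quotient form seven components. All seven are reached if some $x\notin F_u^\circ$ commutes with some $y\in F_u^\circ$ having $\chi(y)=-1$.

If $F_u^\circ$ is a torus, take $y$ of order two. Otherwise $D=\ker\chi$ is the derived group of $F_u^\circ$, and has type $A_1$, $B_2$ or $A_2$. Choose $t$ in the central torus with $\chi(t)=-1$, so that $t^2\in Z(D)$. For $A_2$, take $y=t^3$. For $A_1$ and $B_2$, choose $x_0\notin F_u^\circ$ centralizing $D$, write $t^2=[g,g']$ in $D$, and take $x=x_0g$ and $y=tg'$.

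**(iv)** Some orbits for the nonsplit forms fail the hypothesis of (i). Suppose $u$ is distinguished in a pseudo-Levi subgroup $H$ with $Z\cap Z(H)^\circ=1$. Then $u$ carries a tempered representation of $G$, so $\ell_u\ne0$.

This gives one form for $D_4(a_1)$ in $E_6'$, with $H=A_2^3$. In $E_7'$ it gives one form for each of
$$E_6(a_1),\quad A_4+A_1,\quad D_5(a_1),\quad A_3+A_2,\quad A_4,\quad A_2+A_1,$$
with $H=A_7,\ A_3^2A_1,\ D_4A_1^2,\ D_4A_1^2,\ A_3^2,\ A_1^5$ respectively. Indeed, $Z(H)^\circ$ is trivial or is the connected centre of a relevant Levi subgroup $D_6$ or $D_4A_1$.

For $A_4+A_1$ we in fact get two forms. Here $|Z(H)|=8$, so there are at least four square-integrable representations, lying in at least two orbits under twisting. The indicator function of each such orbit is locally constant.

Let $c(u)$ be the total number of forms supplied by (i)–(iv).

### 5.2. The count

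**Lemma 5.** *The multiset $\{b(u)^{c(u)}\}_u$ equals the union of $N$ with the multiset of $a$-values of all unipotent characters of $L_{J_0}$.*

*Proof.* For split $G$, the characters of $L_{J_0}$ contribute $b(u)^{\mu(\bar A(u))}$ for each special $u$, where $\bar A(u)$ is Lusztig's quotient. After subtracting these, the following entries remain.

- **$G_2$.** $A_1$: 3; $\tilde A_1$: 2.
- **$F_4$.** Non-special: $A_1$: 16; $A_2+\tilde A_1$: 7; $\tilde A_2+A_1$: 6; $B_2$: $6^4$; $C_3(a_1)$: $5^4$. Special: $A_1+\tilde A_1$: 10; $A_2$: $9^3$; $B_3$: 3; $F_4(a_2)$: $2^3$.
- **$E_6$.** $3A_1$: 16; $2A_2+A_1$: 9; $A_3+A_1$: 8; $A_5$: 4.
- **$E_7$, non-special.** $(3A_1)'$: 31; $4A_1$: 28; $2A_2+A_1$: 18; $(A_3+A_1)'$: 17; $A_3+2A_1$: 16; $D_4+A_1$: 12; $A_5'$: 9; $A_5+A_1$: 9; $D_6(a_2)$: 8; $D_6$: 4.
- **$E_7$, special.** $A_2+2A_1$: 22; $A_3+A_2$: $14^3$; $A_3+A_2+A_1$: 13; $A_4+A_1$: $11^3$; $D_5(a_1)+A_1$: 9; $E_7(a_4)$: $5^3$.
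- **$E_8$, non-special.** $3A_1$: 64; $4A_1$: 56; $A_2+3A_1$: 43; $2A_2+A_1$: 39; $A_3+A_1$: 38; $2A_2+2A_1$: 36; $A_3+2A_1$: 34; $A_3+A_2+A_1$: $29^2$; $D_4+A_1$: 28; $2A_3$: 26; $A_5$: 22; $A_4+A_3$: 20; $A_5+A_1$: 19; $D_5(a_1)+A_2$: 19; $D_6(a_2)$: $18^4$; $E_6(a_3)+A_1$: $18^4$; $E_7(a_5)$: $17^8$; $D_5+A_1$: 16; $D_6$: 12; $A_7$: 11; $E_6+A_1$: 9; $E_7(a_2)$: 8; $D_7$: 7; $E_7$: 4.
- **$E_8$, special.** $A_2+2A_1$: 47; $A_3+A_2$: $31^6$; $D_4(a_1)+A_2$: 28; $A_4+A_1$: $26^3$; $A_4+2A_1$: $24^3$; $A_4+A_2$: 23; $D_5(a_1)+A_1$: 22; $D_4+A_2$: $21^3$; $A_6$: 15; $E_7(a_4)$: $14^3$; $D_5+A_2$: $13^6$; $D_7(a_2)$: $12^3$; $E_6(a_1)+A_1$: $11^3$; $E_8(b_6)$: $10^4$; $D_7(a_1)$: $9^6$; $E_8(b_4)$: $5^3$.

In each type, these entries form the multiset $N$ of Table 2.

For $E_6'$, the full list is
$$E_6{:}\,0;\quad E_6(a_1){:}\,1;\quad E_6(a_3){:}\,3^4;\quad A_5{:}\,4;\quad D_4(a_1){:}\,7;\quad 2A_2+A_1{:}\,9;\quad 2A_2{:}\,12.$$
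Removing the $a$-values $0,1,3^4,7,12$ of ${}^3D_4$ leaves $N$.

For $E_7'$, the full list has two parts.

- From (i) and (ii): $E_7$: 0; $E_7(a_1)$: 1; $E_7(a_2)$: 2; $E_7(a_3)$: $3^4$; $D_6$: 4; $E_7(a_4)$: $5^4$; $D_6(a_1)$: 6; $D_5+A_1$: 6; $E_7(a_5)$: $7^8$; $D_6(a_2)$: 8; $A_5+A_1$: 9; $D_5(a_1)+A_1$: $9^2$; $A_5''$: 12; $D_4+A_1$: 12; $A_3+A_2+A_1$: $13^2$; $D_4(a_1)+A_1$: $15^4$; $A_3+2A_1$: 16; $(A_3+A_1)''$: 20; $A_2+3A_1$: 21; $4A_1$: 28; $(3A_1)''$: 36.
- From (iv), in the order given there: $4,\ 11^2,\ 10,\ 14,\ 13,\ 25$.

The $a$-values of ${}^2E_6$ are
$$0,1,2,3^4,4,5,6^2,7^8,10,11,12,13,15^4,20,25,36.$$
Removing them leaves $N$. ∎

**Proposition 6.** *Every irreducible tempered unipotent $X$ has a top type.*

*Proof.* Let $\mathcal M_a$ be the span of the $m_\tau$ with $a(\tau)\ge a$. By (U),
$$\mathcal M_a\subset\bigoplus_{b(u)\ge a}\mathcal L_u.\tag{5.1}$$

By (F3), in $\mathcal M_a/\mathcal M_{a+1}$ the form of a character equals the form of its truncated induction. By (F4), associate facets give the same forms. So this quotient is spanned by the characters of $L_{J_0}$ with invariant $a$, together with lifts of bases of the degree $a$ parts of $C(L_J)$ for $J$ in Table 2.

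By Lemma 5, the left side of (5.1) has codimension at most $\sum_{b(u)<a}c(u)$ in $\mathcal M$. By Lemma 4 and §5.1, the right side has codimension at least this number. So (5.1) is an equality.

Take $a=b(u_X)$. Then $\ell_{u_X}\in\mathcal M_a$ and $\ell_{u_X}(X)>0$. Hence $X$ has a type with $a(\tau)\ge b(u_X)$. By (U) and (F2), this type is top. ∎

## 6. Exceptional groups: proof of (M)

Let $X$ be tempered. Suppose $\sigma$ is a top type at $J$ and $J\subset J'$. By (F3), some constituent of $R\sigma$ is a type of $X$. By (U), it lies in the truncated induction, so it is again top. We call this *raising* $\sigma$ to $J'$. Its wavefront set is given by (F3).

Start from a primitive top type, which exists by Proposition 6. If its facet is associate to a subset of $J_0$, raise it to $J_0$. All characters there are good, as noted in §4.2.

Otherwise it appears in Tables 1 and 2. Label it by the Bala–Carter label of its wavefront set in $L_J$. The labels that belong to a Levi subgroup of $G$ are:

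- in $F_4$: $A_1+\tilde A_1$ and $B_3$;
- in types $E_7$ and $E_8$: $A_2+2A_1$, $A_3+A_2$, $A_4+A_1$, $A_4+A_2$, $D_5(a_1)+A_1$ and $A_6$;
- in $E_8$ also: $D_4(a_1)+A_2$, $A_4+2A_1$, $E_6(a_1)+A_1$, $D_7(a_1)$ and $D_7(a_2)$.

These orbits are special, so the corresponding types are good.

For the non-Levi labels, $O(\tau)$ and $u(\tau)$ are tabulated in [So2]. Those with $O(\tau)\ne d(u(\tau))$ are exactly the labels in the next two tables.

| $G$ | Label | Raise inside | Result |
|---|---|---|---|
| $F_4$ | $2A_1$ | $B_2A_1$ | $\tilde A_1+A_1$ |
| $F_4$ | $B_2+A_1$ | $C_3A_1$ | $C_3(a_1)+A_1$ |
| $F_4$ | $A_3$ | $B_4$ | [5,3,1] |
| $E_7,E_7',E_8$ | $5A_1$ | $D_4A_1^2$ | $A_2+2A_1$ |
| $E_7,E_8$ | $D_4+2A_1$ | $D_6A_1$ | $D_5(a_1)+A_1$ |
| $E_8$ | $A_3+3A_1$ | $D_4A_3$ | $A_3+A_2$ |
| $E_8$ | $3A_2+A_1$ | $E_6A_2$ | $D_4(a_1)+A_2$ |
| $E_8$ | $A_5+A_2$ | $E_6A_2$ | $E_6(a_3)+A_2$ |
| $E_8$ | $D_6+A_1$ | $E_7A_1$ | $E_7(a_3)+A_1$ |
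| $E_8$ | $D_6(a_2)+A_1$, $A_5+2A_1$ | $E_7A_1$ | $E_7(a_5)+A_1$ |
| $E_8$ | $D_4+A_3$ | $D_8$ | [7,5,3,1] |
| $E_8$ | $2A_3+A_1$ | $D_5A_3$ | $D_4(a_1)+A_3$ |

Every result except the last is good. So $X$ has a top type that is either good or one of the following four.

| Case | $G$ | Label | $O(\tau)$ | $u(\tau)$ |
|---|---|---|---|---|
| 1 | $E_7,E_7'$ | $2A_3+A_1$ | $A_4+A_1$ | $A_3+A_2+A_1$ |
| 2 | $E_8$ | $D_4(a_1)+A_3$ | $A_4+2A_1$ | $D_5+A_2$ |
| 3 | $E_7'$ | $D_4+2A_1$ | $D_5(a_1)$ | $A_3+A_2$ |
| 4 | $E_8$ | $A_7+A_1$ | $E_6(a_1)+A_1$ | $A_3+A_2+A_1$ |

It remains to show that, if $X$ has no good top type, the displayed $O(\tau)$ dominates the orbits of all types of $X$.

**Cases 1 and 2.** Here $u_X$ is special and $d(u_X)=A_4+A_2$. A top type $\tau'$ that is not good has $O(\tau')<d(u_X)$. A type that is not top has $O(\tau')\le d(u(\tau'))<d(u_X)$, where the last inequality is strict because $u_X$ is special.

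The boundary of $A_4+A_2$ has a unique maximal orbit. It is $A_4+A_1$ in $E_7$ and $A_4+2A_1$ in $E_8$, as required.

**Case 3.** The derived group of $F_u^\circ$ is the root $SU(2)$ centralizing $D_6$. The element $s$ centralizes a maximal torus of it. By (F6), $X$ is a summand of $i_MX_M$, where $M$ is quaternionic of type $D_6$ and $u_{X_M}=[5,3,3,1]$.

Since $d(u_{X_M})=[3,3,3,1,1,1]$, §3 bounds the orbits of the types of $X_M$ by $[3,3,2,2,1,1]$. This orbit induces to $D_5(a_1)$. By Lemma 1(a), all types of $X$ have $O\le D_5(a_1)$. In particular, no top type is good in this case.

**Case 4.** Here $F_u=SU(2)\times SO(3)$, and the first factor centralizes $E_7$. By (F6), $X=i_MX_M$, where $M$ has type $E_7$ and $u_{X_M}=A_3+A_2+A_1$.

Suppose that $X_M$ has a good top type. The only entry of Table 2 for $E_7$ with $a=13$ is the vertex $A_3^2A_1$, whose type is not good. So the good type descends to a facet associate to a subset of $J_0$. It then raises to the one-element family $A_4+A_2$ at $J_0$.

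This character is the truncated induction of the Steinberg character of $A_4A_2$. So that Steinberg character is a type of $X_M$, and it raises to the type $[5,3]$ at the vertex $A_7$.

This vertex of $M$ lies under the vertex $D_8$ of $G$. By (F3) and (F4), $X$ has a type there with wavefront set
$$\mathrm{Ind}_{A_7}^{D_8}[5,3]=[9,7].$$
That type has $O=E_8(b_6)$ and $u=A_3+A_2+A_1$, so it is good and top.

Consequently, if $X$ has no good top type, neither does $X_M$. Case 1 and Lemma 1(a) then bound the orbits of all types of $X$ by
$$\mathrm{Ind}_{E_7}^{E_8}(A_4+A_1)=E_6(a_1)+A_1.$$

This proves (M), and completes the proof of Theorems A and B. ∎
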